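\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{{\rm Per}_\sigma}
\newcommand{\dist}{{\rm dist}}
\title{Continuity, density and optimal regularity\\ for a two-phase nonlocal free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimizers of a fractional Dirichlet energy of order $s$ plus a fractional perimeter of order $\sigma$, without any sign condition. For all $s,\sigma\in(0,1)$ we prove H\"older continuity and two-sided density estimates. Outside a closed set of codimension at least three, the free boundary is $C^{1,\alpha}$ and the minimizer has the optimal regularity $C^s$.

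We also identify the best exponent in the linear interior H\"older estimate. It equals $s$ in the plane, it beats the scaling exponent $s-\sigma/2$ in every dimension when $\sigma$ is small, and it can be smaller than $s$ from dimension seven on.
\end{abstract}

\tableofcontents

\section{Introduction}

In many free boundary problems a bulk energy, which penalizes the oscillations of a function $u$, competes with a surface tension acting on the interface between its two phases. The Dirichlet integral was coupled with the classical perimeter in \cite{ACKS}, and with the fractional perimeter in \cite{CSV}. The model in which both terms are nonlocal was introduced by Dipierro, Savin and Valdinoci \cite{DSV}, who proved a monotonicity formula and classified the planar cones.

Regularity for this model was obtained by Dipierro and Valdinoci \cite{DV} in the one-phase case $u\ge0$. They proved density estimates and, when $s>\sigma/2$, continuity with the H\"older exponent $s-\sigma/2$ dictated by scaling. They left open the two-phase case and the optimal regularity (see also \cite{DSV,DKV}), and we know of no later progress on either question. Here we settle the first one, and we answer the second up to the points listed at the end of the paper.

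The setting is that of \cite{DSV,DV}. For $s,\sigma\in(0,1)$ and a bounded Lipschitz domain $\Omega\subset\R^n$, let
$$\mathcal F_\Omega(u,E):=\iint_{\R^{2n}\setminus(\Omega^c)^2}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy+\Per(E,\Omega),$$
where
$$\Per(E,\Omega):=L(E\cap\Omega,E^c)+L(E\setminus\Omega,\Omega\setminus E),\qquad L(A,B):=\iint_{A\times B}\frac{dx\,dy}{|x-y|^{n+\sigma}}.$$
A pair $(u,E)$ is \emph{admissible} if $u\ge0$ a.e.\ in $E$ and $u\le0$ a.e.\ in $E^c$. An admissible pair of finite energy is \emph{minimizing} in $\Omega$ if $\mathcal F_\Omega(u,E)\le\mathcal F_\Omega(v,F)$ for all admissible $(v,F)$ that agree with $(u,E)$ outside $\Omega$ and satisfy $v-u\in H^s(\R^n)$. The boundary $\partial E$ is meant in the measure theoretic sense. We put
$$\kappa:=s-\frac\sigma2,\qquad T(u):=\int_{\R^n}\frac{|u(x)|}{1+|x|^{n+2s}}\,dx.$$
The quantity $T(u)$ is finite whenever the energy is.

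Our first result removes the sign condition from \cite[Theorem 1.1]{DV}, and gives continuity in the whole range of the parameters.

\begin{theorem}[Density estimates and continuity]\label{A}
Let $n\ge1$ and $s,\sigma\in(0,1)$. Let $(u,E)$ be minimizing in $B_1$, with $T(u)\le\Lambda$. There exist $c,\alpha,C>0$, depending only on $n,s,\sigma,\Lambda$, such that
\begin{equation}\label{dens}
\min\big\{|B_r(x)\cap E|,\,|B_r(x)\setminus E|\big\}\ge cr^n\quad\text{for }x\in\partial E\cap B_{1/2},\ r\in(0,1/2],
\end{equation}
and
\begin{equation}\label{lin}
\|u\|_{C^\alpha(B_{1/2})}\le C\,T(u).
\end{equation}
If $s>\sigma/2$, then also
\begin{equation}\label{scal}
\|u\|_{C^{s-\sigma/2}(B_{1/2})}\le C(n,s,\sigma)\,(1+\Lambda).
\end{equation}
\end{theorem}

In the next three theorems $n\ge2$.

\begin{theorem}[Optimal regularity outside a small set]\label{B}
Let $(u,E)$ be minimizing in $\Omega$. There is a relatively closed set $\Sigma\subset\partial E\cap\Omega$, empty if $n=2$ and of Hausdorff dimension at most $n-3$ otherwise, such that $\partial E$ is locally a $C^{1,\alpha}$ graph in $\Omega\setminus\Sigma$, for some $\alpha>0$, and $u\in C^s_{\rm loc}(\Omega\setminus\Sigma)$.
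\end{theorem}

The exponent $s$ is optimal: if $u\ge0$ and $u\not\equiv0$, the Hopf lemma in $C^{1,\alpha}$ domains \cite{RS} gives $u\ge c\,\dist(\cdot,E^c)^s$ near each point of $(\partial E\cap\Omega)\setminus\Sigma$.

To deal with $\Sigma$, call \emph{minimizing cone} a pair $(u,E)$ that is minimizing in every ball, where $E$ is a cone, $0\in\partial E$, and $u$ is homogeneous of degree $\kappa$ (possibly $u\equiv0$). Let $\gamma(E)$ be the degree of homogeneity of the positive $s$-harmonic function in $E$ that vanishes outside $E$, see Subsection~\ref{hom}. We define
$$\gamma_*=\gamma_*(n,s,\sigma):=\inf\big\{\gamma(E):\ (u,E)\text{ is a minimizing cone}\big\}.$$
Halfspaces show that $\gamma_*\le s$.

\begin{theorem}[The best exponent]\label{Cthm}
We have $\gamma_*>0$. For every $\beta\in(0,\gamma_*)$, each minimizing pair in $B_1$ with $T(u)\le\Lambda$ satisfies
\begin{equation}\label{best}
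\|u\|_{C^\beta(B_{1/2})}\le C(n,s,\sigma,\beta,\Lambda)\,T(u).
\end{equation}
For every $\beta\in(\gamma_*,1)$ this estimate is false for some $\Lambda$, even among one-phase minimizers.
\end{theorem}

\begin{theorem}[Size of the best exponent]\label{D}
In every minimizing cone, $u$ does not change sign, and $u\equiv0$ if $\gamma_*>s-\sigma/2$. Moreover:
\begin{enumerate}
\item[(i)] If $n=2$, then $\gamma_*=s$.
\item[(ii)] Given $n$ and $\bar s\in(0,1)$, there are $C,\sigma_0>0$ such that, for all $s\le\bar s$,
$$\gamma_*\ge(1-C\sigma)\,s\quad\text{for every }\sigma,\qquad\text{and}\qquad\gamma_*\ge s-\frac\sigma4\quad\text{for }\sigma\le\sigma_0.$$
\item[(iii)] If $n\ge7$, for every small $\sigma$ there is $s_0>0$ such that $\gamma_*<s$ for all $s<s_0$.
\end{enumerate}
\end{theorem}

Thus the natural guess, a linear $C^s$ estimate for all $n,s,\sigma$, is false. Item (iii), and nothing else in the paper, relies on the singular cone of the recent preprint \cite{P}.

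The proofs in \cite{DV} are based on constrained harmonic replacements, which do not behave well when $u$ changes sign, and those in \cite{CSV} use the Alt--Caffarelli--Friedman formula. We use neither. The density estimates come from a cut-off competitor, inserted in the iteration of \cite{CRS}. For \eqref{scal}, we open a plateau around the zero level of a competitor and place the new interface inside it. This shows that a minimizer of large oscillation is almost $s$-harmonic, a dichotomy familiar from Bernoulli problems (see e.g.\ \cite{DS}). The count of scales in the proof of Theorem~\ref{Cthm} follows \cite{CN}. The comparison of cones with spherical caps goes back to \cite{FH}; see \cite{TTV} for the fractional setting.

The paper is organized as follows. Section~\ref{S2} collects the first consequences of minimality, and Section~\ref{S3} proves Theorem~\ref{A}. Section~\ref{S4} deals with blow-up limits, and Section~\ref{S5} proves Theorem~\ref{B}. In Section~\ref{S6} we study the cones and prove Theorems~\ref{Cthm} and~\ref{D}.

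\section{First consequences of minimality}\label{S2}

We write $d\nu:=|x-y|^{-n-2s}dx\,dy$ and
$$\E(v,w):=\iint_{\R^{2n}}(v(x)-v(y))(w(x)-w(y))\,d\nu,\qquad\E(w):=\E(w,w).$$
Let $\LL$ be the multiple of $(-\Delta)^s$ for which $\langle\LL v,\phi\rangle=\E(v,\phi)$. We call $v$ \emph{subharmonic} if $\LL v\le0$. Minimality in $\Omega$ means that
\begin{equation}\label{min}
\Per(E,\Omega)\le\Per(F,\Omega)+2\E(u,\phi)+\E(\phi)
\end{equation}
whenever $\phi\in H^s(\R^n)$ vanishes outside $\Omega$, $E\triangle F\subset\Omega$, and $(u+\phi,F)$ is admissible. It passes to subdomains. It is preserved by $(u,E)\mapsto(-u,E^c)$ and by the rescaling
$$u_{x,r}(y):=r^{-\kappa}u(x+ry),\qquad E_{x,r}:=(E-x)/r.$$

We set $T_{x,r}(u):=T(u(x+r\,\cdot))$ and $T_r:=T_{0,r}$. These quantities are comparable for comparable balls, and $T_{\varrho r}\le\varrho^{-n}T_r$ for $\varrho\le1$. Splitting the integral, we also see that, for $\beta\in[0,s]$ and $r\le\rho$,
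\begin{equation}\label{split}
|u(y)|\le A|y-x|^\beta\ \text{ in }B_\rho(x)\quad\Longrightarrow\quad T_{x,r}(u)\le C\big(A+\rho^{-\beta}T_{x,\rho}(u)\big)r^\beta.
\end{equation}

If $w\ge0$ is subharmonic near $\overline{B_r(x)}$, then
\begin{equation}\label{mean}
w(x)\le\int_{|y|>r}P_r(y)\,w(x+y)\,dy,\qquad P_r(y):=\frac{c_n\sin(\pi s)\,r^{2s}}{(|y|^2-r^2)^s|y|^n},
\end{equation}
where $P_r$ has unit mass. Averaging over the radius, we get
\begin{equation}\label{sup}
\sup_{B_{r/2}(x)}w\le C(n)\,s\,T_{x,r}(w)\quad\text{if $w\ge0$ is subharmonic in }B_r(x).
\end{equation}

\begin{lemma}\label{basic}
Let $(u,E)$ be minimizing in $\Omega$ and let $\eta\in C_c^\infty(\Omega)$. Then:
\begin{enumerate}
\item[(a)] $u^+$ and $u^-$ are subharmonic in $\Omega$.
\item[(b)] For $w\in\{u^+,u^-,u\}$ we have $\E(u,\eta w)=0$ and
\begin{equation}\label{cacc}
\E(\eta w)\le\iint w(x)w(y)\,|\eta(x)-\eta(y)|^2\,d\nu,
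\end{equation}
with equality for $w=u$.
\item[(c)] In any ball contained, up to a null set, in $E\cap\Omega$, we have $0\le\LL u\le-\LL u^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be bounded, with $\psi u\in H^s(\R^n)$ vanishing outside $\Omega$. The pair $((1+t\psi)u,E)$ is admissible for small $|t|$, so
\begin{equation}\label{EL}
\E(u,\psi u)=0.
\end{equation}
Let $G$ be the convex function with $G(0)=0$ and $G'(t)=\min\{t^+/\delta,1\}$. If $\eta\ge0$, convexity gives
$$(u(x)-u(y))\big(\eta G'(u)(x)-\eta G'(u)(y)\big)\ge\big(G(u(x))-G(u(y))\big)(\eta(x)-\eta(y)).$$
So \eqref{EL} yields $\E(G(u),\eta)\le0$. Letting $\delta\to0$, and using the symmetry between the phases, we obtain (a).

The first claim in (b) is a case of \eqref{EL}. The difference between the two sides of \eqref{cacc} is $\E(w,\eta^2w)$. This vanishes for $w=u$. For $w=u^+$ it equals $\E(u^-,\eta^2u^+)\le0$, and likewise for $u^-$.

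Finally, adding to $u$ a nonnegative function supported in $E$ is admissible. This and (a) give (c).
\end{proof}

\begin{corollary}\label{almost}
If $(u,E)$ is minimizing in $B_{4r}(x)$ and $E\triangle F\subset B_r(x)$, then
$$\Per(E,B_r(x))\le\Per(F,B_r(x))+Cr^{n-2s}\,T_{x,r}(u)^2.$$
\end{corollary}

\begin{proof}
Take a standard cut-off $\eta\in C^\infty_c(B_{3r/2}(x))$ equal to $1$ in $B_r(x)$. Use $\phi=-\eta u$ in \eqref{min}, and then Lemma~\ref{basic}(b) and \eqref{sup}.
\end{proof}

We will open plateaus by means of the functions $S_t(a):=(a-t)^+-(a+t)^-$, for $t\ge0$. They satisfy $|S_t(a)-S_{t'}(a')|\le|a-a'|+|t-t'|$. Squaring this inequality and using minimality, we obtain:

\begin{lemma}\label{plateau}
Let $(u,E)$ be minimizing in $\Omega$. Let $\phi\in H^s(\R^n)$ vanish outside $\Omega$, let $w:=u+\phi$, and let $0\le\zeta\in C_c^\infty(\Omega)$. If $(S_\zeta(w),F)$ is admissible and $E\triangle F\subset\Omega$, then
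$$\Per(E,\Omega)\le\Per(F,\Omega)+2\E(u,\phi)+\E(\phi)+2J(w,\zeta)+\E(\zeta),$$
where $J(w,\zeta):=\iint|w(x)-w(y)|\,|\zeta(x)-\zeta(y)|\,d\nu$.
\end{lemma}

\section{Density estimates and continuity}\label{S3}

In this section we first prove the density estimates at unit scale, with constants that depend on the size of $u$. We then show that this size stays bounded under rescaling at free boundary points.

\subsection{Density estimates at unit scale}

\begin{lemma}\label{unit}
Let $(u,E)$ be minimizing in $B_4$, with $T(u)\le\Lambda$ and $0\in\partial E$. Then $|B_1\cap E|$ and $|B_1\setminus E|$ are at least $c(n,s,\sigma,\Lambda)>0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $V(r):=|A_r|$, where $A_r:=E\cap B_r$. Let $1/2\le a<b\le1$ and $m:=(a+b)/2$. Take $\eta\in C_c^\infty(B_b,[0,1])$ with $\eta=1$ in $B_m$ and $|\nabla\eta|\le C/(b-a)$.

For $r\in(a,m)$ the pair $(u-\eta u^+,E\setminus A_r)$ is admissible. Since $|u|\le C\Lambda$ in $B_2$ and $u^+=0$ outside $E$, \eqref{min} and Lemma~\ref{basic}(b) give
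$$L(A_r,E^c)-L(A_r,E\setminus A_r)\le\E(\eta u^+)\le\frac{C\Lambda^2\,V(b)}{(b-a)^2}.$$
By the fractional isoperimetric inequality,
$$cV(a)^{1-\sigma/n}\le L(A_r,A_r^c)\le2L(A_r,B_r^c)+\frac{C\Lambda^2\,V(b)}{(b-a)^2}.$$
Now $L(A_r,B_r^c)\le C\int_{A_r}(r-|x|)^{-\sigma}dx$. Averaging over $r\in(a,m)$, we find
$$V(a)^{1-\sigma/n}\le\frac{C(1+\Lambda^2)}{(b-a)^2}\,V(b).$$
Hence $v_k:=V(2^{-1}+2^{-k-1})$ satisfies $v_{k+1}^{1-\sigma/n}\le C4^kv_k$. If $v_0=V(1)$ is small, it follows that $v_k\to0$. Then $V(1/2)=0$, which contradicts $0\in\partial E$.
\end{proof}

\subsection{Minimizers of large oscillation}

Here we assume $s>\sigma/2$ and we put $\omega(r):=\inf_{c\in\R}T_r(u-c)$. Let $\Gamma$ be the fundamental solution of $\LL$. It is a multiple of $|x|^{2s-n}$, or of $\log|x|$ if $n=2s$. In particular, $\Gamma\in W^{\tau,1}_{\rm loc}$ for $\tau<\min\{2s,1\}$, and $|\Gamma|+|\nabla\Gamma|\le C|x|^s$ for $|x|\ge1$.

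\begin{lemma}\label{harm}
Let $(u,E)$ be minimizing in $B_4$ and let $M:=\omega(1)$. Then $\mu:=\LL u$ is a measure in $B_4$, with $|\mu|(B_3)\le CM$, and
\begin{equation}\label{weak}
|\E(u,\psi)|\le C\sqrt{1+M}\,\|\psi\|_{C^1}\quad\text{for all }\psi\in C_c^\infty(B_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $M=T(u-c)$. By symmetry we can take $c\ge0$, so that $T(u^-)\le M$. We have $\mu=\mu_--\mu_+$, where $\mu_\pm:=-\LL u^\pm\ge0$. Fix $0\le\chi\in C_c^\infty(B_4)$ equal to $1$ in $B_3$. Then
$$\int\chi\,d\mu_-\le CT(u^-)\le CM,\qquad\Big|\int\chi\,d\mu\Big|=\Big|\int(u-c)\LL\chi\Big|\le CM.$$
This bounds $|\mu|(B_3)$.

The function $h:=u-c-\Gamma*(\chi_{B_3}\mu)$ is $s$-harmonic in $B_3$ and $T(h)\le CM$. Thus $\|h\|_{C^1(B_2)}\le CM$. Fix $\tau$ with $\max\{\sigma,2s-1\}<\tau<\min\{2s,1\}$. We conclude that
\begin{equation}\label{W1}
\|u-c\|_{W^{\tau,1}(B_2)}\le CM.
\end{equation}

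Now let $w:=u+\psi$ and $N:=\|\psi\|_{C^1}$. Fix $\zeta\in C_c^\infty(B_{3/2},[0,1])$ equal to $1$ in $B_1$. For $|t|<1$ let
$$F_t:=(E\setminus B_1)\cup(B_1\cap\{w>t\}).$$
The pair $(S_\zeta(w),F_t)$ is admissible. Indeed, in $B_1$ the function $S_\zeta(w)$ vanishes where $|w|\le1$, and outside $B_1$ it has the sign of $u$ or vanishes.

By the coarea formula and \eqref{W1},
$$\int_{-1}^1L(B_1\cap F_t,B_1\setminus F_t)\,dt\le\iint_{B_1\times B_1}\frac{|w(x)-w(y)|}{|x-y|^{n+\sigma}}\,dx\,dy\le C(M+N).$$
Since $L(B_1,B_1^c)<\infty$, some $t$ satisfies $\Per(F_t,B_1)\le C(1+M+N)$. Also $J(w,\zeta)\le C(M+N)$: on $B_2\times B_2$ use \eqref{W1} and $\tau>2s-1$, and elsewhere use the bound on $T(w-c)$. Lemma~\ref{plateau} therefore gives
$$-2\E(u,\psi)\le CN^2+C(1+M+N).$$
Applying this to the two multiples of $\psi$ for which $N=\sqrt{1+M}$, we get \eqref{weak}.
\end{proof}

\begin{lemma}\label{osc}
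There are $\varrho\in(0,1)$ and $C>0$, depending only on $n,s,\sigma$, such that every minimizing pair in $B_4$ satisfies $\varrho^{-\kappa}\omega(\varrho)\le\frac12\omega(1)+C$.
\end{lemma}

\begin{proof}
We keep the previous notation. Take $\eta\in C_c^\infty(B_1,[0,1])$ equal to $1$ in $B_{1/2}$, and let $g:=\Gamma*(\eta\mu)$. Then $T(g)\le CM$.

Given $\eps>0$, write $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_1$ is supported near the origin, $\|\Gamma_1\|_{L^1}\le\eps$, and $\Gamma_2$ is smooth. Using the mass bound for $\Gamma_1$ and \eqref{weak} for $\Gamma_2$, we find
$$T(g)\le C\eps M+C_\eps\sqrt{1+M}.$$
The function $h:=u-c-g$ is $s$-harmonic in $B_{1/2}$, with $T(h)\le CM$. So $|h(y)-h(0)|\le CM|y|^s$ in $B_{1/4}$, and \eqref{split} gives, for $\varrho\le1/4$,
$$\omega(\varrho)\le T_\varrho(h-h(0))+T_\varrho(g)\le C\varrho^sM+\varrho^{-n}\big(C\eps M+C_\eps\sqrt{1+M}\big).$$
Since $s>\kappa$, we conclude by choosing first $\varrho$ and then $\eps$ small, and using Young's inequality.
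\end{proof}

\subsection{Completion of the proof of Theorem~\ref{A}}

We need two more lemmata. The first is a standard growth lemma.

\begin{lemma}\label{growth}
Let $w\ge0$ be subharmonic in $B_4$, with $|B_r\cap\{w=0\}|\ge cr^n$ for $r\le1$. Then $w(x)\le CT(w)|x|^\alpha$ in $B_1$, where $C$ and $\alpha\in(0,s)$ depend only on $n,s,c$.
\end{lemma}

\begin{proof}
For $\delta\in(0,1)$ let $m:=\sup_{B_2}w(x)/(\delta+|x|)^\alpha$, which is finite by \eqref{sup}. Fix $\eps\le1/2$ with $|B_\eps|\le c/2$.

Suppose that $\varrho:=\delta+|x|\le1$. The zeros of $w$ in $B_\varrho\setminus B_{\eps\varrho}(x)$ have mass at least $c_1>0$ with respect to $P_{\eps\varrho}(\cdot-x)$. Hence \eqref{mean} gives
$$w(x)\le m\varrho^\alpha\Big(\int_{|y|>\eps}P_\eps(y)(1+|y|)^\alpha dy-c_1\Big)+C\varrho^{2s}T(w).$$
For small $\alpha$ the bracket is at most $1-c_1/2$. If $\varrho>1$ we use \eqref{sup} instead. Thus $m\le CT(w)$, and we let $\delta\to0$.
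\end{proof}

\begin{lemma}\label{glue}
Let $(u,E)$ be minimizing in $B_1$ and let $\beta\in(0,s]$. Suppose that $T_{x,r}(u)\le Ar^\beta$ for $x\in\partial E\cap B_{3/4}$ and $r\le1/16$. Then $\|u\|_{C^\beta(B_{1/2})}\le C(A+T(u))$.
\end{lemma}

\begin{proof}
Let $A':=A+T(u)$, $x\in B_{1/2}$ and $d:=\min\{\dist(x,\partial E),1/16\}$. For $d/8\le r\le1/16$ we have $T_{x,r}(u)\le CA'r^\beta$.

If $d>0$, the ball $B_d(x)$ lies in $E$ or in $E^c$. By Lemma~\ref{basic}(c), $|\LL u|\le Cd^{-2s}T_{x,d}(u)$ in $B_{d/2}(x)$. The interior estimate for bounded right hand sides \cite{Si} gives $[u]_{C^s(B_{d/4}(x))}\le CA'd^{\beta-s}$.

So the mean oscillation of $u$ on $B_r(x)$ is at most $CA'r^\beta$ for all $r\le1/16$. Campanato's criterion and \eqref{sup} conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose first that $\kappa>0$, and let $x\in B_{7/8}$. By Lemma~\ref{osc} applied to $u_{x,r}$, the function $a(r):=r^{-\kappa}\inf_cT_{x,r}(u-c)$ satisfies $a(\varrho r)\le\frac12a(r)+C$ for $r\le1/32$. Hence $a(r)\le C(1+\Lambda)$. Campanato's criterion gives \eqref{scal}, even in $B_{7/8}$. In particular, $u=0$ on $\partial E\cap B_{7/8}$, and by \eqref{split}
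\begin{equation}\label{amp}
T(u_{x,r})=r^{-\kappa}T_{x,r}(u)\le C(1+\Lambda)\quad\text{for }x\in\partial E\cap B_{3/4},\ r\le1/16.
\end{equation}
If $\kappa\le0$, then \eqref{amp} follows directly from \eqref{sup} and \eqref{split} with $\beta=0$.

In both cases, Lemma~\ref{unit} applied to $(u_{x,r},E_{x,r})$ gives \eqref{dens} for $x\in\partial E\cap B_{3/4}$ and $r\le1/16$, hence also for $r\le1/2$. Lemma~\ref{growth}, applied to $u^\pm$, and \eqref{split} then give $T_{x,r}(u)\le CT(u)r^\alpha$ at these points. Lemma~\ref{glue} yields \eqref{lin}.
\end{proof}

By covering, the same estimates hold on compact subsets of $B_1$. Also, \eqref{dens} implies that $\partial E$ is negligible in $B_1$, so from now on we identify $E$ and $E^c$ with their measure theoretic interiors.

\section{Blow-up limits}\label{S4}

From now on $n\ge2$. In this section we study limits of rescaled minimizers, and we transfer to the minimizers the decay that holds in the limit domain.

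\subsection{Compactness and monotonicity}

Let $\M(\Lambda,R)$ be the class of minimizing pairs in $B_R$ with $0\in\partial E$ and $T_r(u)\le\Lambda r^\kappa$ for all $r\le R$. The rescaling by $r$ maps it into $\M(\Lambda,R/r)$. By \eqref{amp}, a pair as in Theorem~\ref{A}, centered at any point of $\partial E\cap B_{3/4}$, belongs to $\M(\Lambda',1/16)$, with $\Lambda':=C(1+\Lambda)$. We call a sequence \emph{controlled} if $(u_k,E_k)\in\M(\Lambda,R_k)$ for a fixed $\Lambda$ and $R_k\to\infty$.

Let $\bar u$ and $U$ be the Poisson extensions to $\R^{n+1}_+$ of $u$ and $\chi_E-\chi_{E^c}$, of orders $s$ and $\sigma/2$ respectively. Let $\mathcal B_r^+$ be the half-ball of radius $r$. By \cite[Theorem 2.1]{DSV}, for a suitable $c_{n,s,\sigma}>0$ the function
$$\Phi_{u,E}(r):=r^{\sigma-n}\int_{\mathcal B_r^+}\Big(z^{1-2s}|\nabla\bar u|^2+c_{n,s,\sigma}z^{1-\sigma}|\nabla U|^2\Big)-\kappa\,r^{\sigma-n-1}\int_{\partial\mathcal B_r^+\cap\{z>0\}}z^{1-2s}\bar u^2$$
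is nondecreasing for minimizing pairs. It is constant only if $\bar u$ and $U$ are homogeneous of degrees $\kappa$ and $0$. It is also invariant under our rescaling.

For a cut-off $\eta$ equal to $1$ in $B_2$, decomposing $w=\eta w+(1-\eta)w$ gives
\begin{equation}\label{ext}
\int_{\mathcal B_1^+}z^{1-2s}|\nabla\bar w|^2\le C\big(\E(\eta w)+T(w)^2\big),\qquad\sup_{\mathcal B_1^+}|\bar w|\le C\Big(\sup_{B_2}|w|+T(w)\Big).
\end{equation}
The same holds with $\sigma/2$ in place of $s$. Thus, by \eqref{cacc} and Corollary~\ref{almost}, $|\Phi_{u,E}(r)|\le C(\Lambda)$ for $(u,E)\in\M(\Lambda,R)$ and $r\le R/16$.

The following is a variant of \cite[Theorem 1.2]{DSV}.

\begin{lemma}\label{comp}
Every controlled sequence has a subsequence that converges to a pair $(u,E)$, minimizing in every ball, in the following sense: $u_k\to u$ locally uniformly, $T(u_k-u)\to0$, $E_k\to E$ in $L^1_{\rm loc}$, $\partial E_k\to\partial E$ locally in the Hausdorff sense, and $\Phi_{u_k,E_k}(r)\to\Phi_{u,E}(r)$ for all $r$.
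\end{lemma}

\begin{proof}
Theorem~\ref{A} and Corollary~\ref{almost} give the local convergences, and \eqref{cacc} gives weak convergence in $H^s_{\rm loc}$. The contribution of $B_R^c$ to $T(u_k)$ is at most $CR^{\kappa-2s}$ for $1\le R\le R_k$. Hence $T(u_k-u)\to0$. The limit is admissible and $|u(x)|\le C|x|^\kappa$, so its Dirichlet energy is finite in every ball.

Let $(u+\phi,F)$ be a competitor in $B_\rho$. Let $t_k:=\sup_{B_\rho}|u_k-u|$, and take $0\le\zeta\in C_c^\infty(B_{2\rho})$ equal to $1$ in $B_\rho$. With $F_k:=(F\cap B_\rho)\cup(E_k\setminus B_\rho)$, the pair $(S_{t_k\zeta}(u_k+\phi),F_k)$ is admissible. The quantities $J(u_k+\phi,\zeta)$ are bounded and $t_k\to0$. Moreover $\Per(F_k,B_\rho)\to\Per(F,B_\rho)$ by dominated convergence, since $L(B_\rho,B_\rho^c)<\infty$. So Lemma~\ref{plateau} gives
$$\limsup_{k}\Per(E_k,B_\rho)\le\Per(F,B_\rho)+2\E(u,\phi)+\E(\phi).$$
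By Fatou's Lemma, $(u,E)$ is minimizing.

The choice $F=E$, $\phi=0$ shows that the perimeters converge, so $\chi_{E_k}\to\chi_E$ strongly in $H^{\sigma/2}_{\rm loc}$. The equality in \eqref{cacc}, for $u_k$ and for $u$, shows that $\E(\eta u_k)\to\E(\eta u)$, so $u_k\to u$ strongly in $H^s_{\rm loc}$. The convergence of $\Phi$ now follows from \eqref{ext}, applied to the differences.
\end{proof}

In particular, every blow-up sequence $(u_{x,r_k},E_{x,r_k})$, with $x\in\partial E$ and $r_k\to0$, subconverges to a minimizing cone. If $\kappa\le0$, continuity forces $u\equiv0$ in every minimizing cone.

\subsection{Homogeneous solutions and decay}\label{hom}

Let $\C$ be an open cone that satisfies two-sided density estimates, as both phases of a minimizing cone do. By \cite[Theorem 3.2]{BB}, up to a factor there is a unique function $M_\C\ge0$, not identically zero, that is $s$-harmonic in $\C$ and vanishes outside $\C$. It is homogeneous of a degree $\gamma(\C)\in[0,2s)$. It is subharmonic in $\R^n$, and it is continuous thanks to the density estimates. For a halfspace, $M_\C=(x_n^+)^s$.

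The boundary Harnack inequality of \cite{BKK} holds in arbitrary open sets. It states that two nontrivial nonnegative solutions in $\C\cap B_r$, vanishing continuously in $B_r\setminus\C$, have comparable values in $B_{r/2}$ after normalization at one point. Combined with the comparison principle, it gives the following. If $w\ge0$ is continuous in $B_1$ and vanishes in $B_1\setminus\C$, then in $B_{1/4}$
\begin{equation}\label{BH}
\begin{aligned}
w&\le C(\C)\,T(w)\,M_\C&&\text{if $w$ is subharmonic in }B_1,\\
w&\ge c(w,\C)\,M_\C&&\text{if $w\not\equiv0$ is $s$-harmonic in }\C\cap B_1.
\end{aligned}
\end{equation}
Similarly, by comparison with the solutions in \cite{RS}, if $w\ge0$ is subharmonic and vanishes outside a $C^{1,\alpha}$ domain $D$ near a point of $\partial D$, then near that point
\begin{equation}\label{ds}
w\le C\,\dist(\cdot,D^c)^s.
\end{equation}

\begin{lemma}\label{decay}
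Let a controlled sequence $(u_k,E_k)$ converge to $(u,E)$, and let $\beta\in(0,s)$. Suppose that either $\partial E$ is a $C^{1,\alpha}$ graph near $0$, or $E$ is a cone with $\beta<\min\{\gamma(E),\gamma(E^c)\}$. Then, for each sufficiently small $\varrho$, we have $T_\varrho(u_k)\le\varrho^\beta T(u_k)$ for large $k$.
\end{lemma}

\begin{proof}
We can suppose $u_k\not\equiv0$. By \eqref{lin}, the functions $v_k:=u_k/T(u_k)$ are bounded in $C^\alpha(B_2)$. Let $v$ be any of their uniform limits in $B_2$.

Since $T(v_k)=1$, we have $\LL(v_k^\pm\chi_{B_2})\le C$ in $B_1$. Hence $v^\pm\chi_{B_2}+C'\chi_{B_3\setminus B_2}$ are subharmonic in $B_1$ for a fixed $C'$. In $B_1$ they vanish outside $E$ and $E^c$ respectively. By \eqref{BH} or \eqref{ds}, $|v(x)|\le C|x|^\gamma$ in $B_2$, with $\gamma\in(\beta,s]$ and $C$ independent of the limit $v$. Therefore $\limsup_kT_\varrho(v_k)\le C\varrho^\gamma+C\varrho^{2s}$, which is less than $\varrho^\beta$ for small $\varrho$.
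\end{proof}

\section{Optimal regularity near flat points}\label{S5}

Here we show that $u$ decays faster than the scaling rate near flat points, so that $E$ is almost minimal there. We say that $E$ is $\eps$-flat in $B_r$ if $\partial E\cap B_r\subset\{|x\cdot e|\le\eps r\}$ for some unit vector $e$.

We use two known results. First, there is $\eps_0>0$ such that a minimizer of $\Per$ that is $\eps_0$-flat in $B_1$ has a $C^{1,\alpha}$ graph as its boundary in $B_{1/2}$, see \cite[Theorem 6.1]{CRS}. Second, let $a\in(0,\sigma]$, and suppose only that
\begin{equation}\label{CG}
\Per(E,B_r(x))\le\Per(F,B_r(x))+Ar^{n-\sigma+a}
\end{equation}
whenever $x\in\partial E$ and $E\triangle F\subset B_r(x)\subset B_1$. Then the same conclusion holds, with $\eps_0$ and $\alpha$ depending also on $A$ and $a$, see \cite[Theorem 1.1 and the remarks in Section 2]{CG}.

\begin{lemma}\label{flat}
Let a controlled sequence $(u_k,E_k)$ converge to $(u,H)$, where $H$ is a halfspace. Then $u\equiv0$ and, for large $k$, $\partial E_k$ is a $C^{1,\alpha}$ graph in $B_{1/2}$.
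\end{lemma}

\begin{proof}
Rescaling \eqref{BH}, we get $|u(x)|\le CR^{-s}T_R(u)|x|^s\le CR^{\kappa-s}|x|^s$ in $B_{R/4}$. Thus $u\equiv0$. By \eqref{amp}, the pairs $(u_k,E_k)$, centered at any $x\in\partial E_k\cap B_1$, belong to $\M(\Lambda',R_k-1)$ for a fixed $\Lambda'$.

Fix $\beta$ with $\max\{\kappa,0\}<\beta<s$. We claim that there is $\delta>0$ with the following property. If $(v,F)\in\M(\Lambda',1/\delta)$, $T(v)\le\delta$ and $F$ is $\eps_0$-flat in $B_1$, then, for some $\varrho\in[\delta,1/2]$,
$$T_\varrho(v)\le\varrho^\beta T(v)\quad\text{and}\quad F\text{ is $\eps_0$-flat in }B_\varrho.$$
Otherwise, a sequence of counterexamples with $\delta\to0$ subconverges to a pair $(0,F)$. The set $F$ minimizes $\Per$ and is $\eps_0$-flat in $B_1$, so $\partial F$ is $C^{1,\alpha}$ near $0$. For a small fixed $\varrho$, Lemma~\ref{decay} and the Hausdorff convergence then give a contradiction.

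For large $k$, the hypotheses of the claim hold at every $x\in\partial E_k\cap B_1$. Since $\beta>\kappa$, they are reproduced after rescaling by $\varrho$. Iterating, we obtain $T_{x,r}(u_k)\le Cr^\beta$ for $r\le1$, with $C$ independent of $k$ and $x$. By Corollary~\ref{almost}, $E_k$ satisfies \eqref{CG} with $a=2(\beta-\kappa)$ and a fixed $A$. As the flatness of $E_k$ tends to zero, the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\Sigma$ be the relatively closed set of points near which $\partial E$ is not a $C^{1,\alpha}$ graph. By \eqref{ds}, \eqref{split} and Lemma~\ref{glue} with $\beta=s$, we have $u\in C^s_{\rm loc}(\Omega\setminus\Sigma)$.

By Lemma~\ref{flat}, a point is regular if one of its blow-up limits is a halfspace. The same lemma and a diagonal argument show that, along convergent controlled sequences, singular points converge to singular points.

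If $(u,E)$ is a minimizing cone and $0\ne x\in\partial E$, then
$$u_{x,r}(y+tx)=(1+rt)^\kappa u_{x,r}\big(y/(1+rt)\big),$$
and similarly for $E$. So every blow-up limit at $x$ is invariant in the direction of $x$. If $n=2$, this limit must be a halfplane. The rays of $\partial E$ are then isolated, and $E$ is a finite union of sectors. By \cite[Theorem 1.4]{DSV}, a planar minimizing cone with this property and with continuous $u$ is a halfplane (for $u\equiv0$ see \cite{SV}). Hence $\Sigma=\varnothing$ if $n=2$.

If $n\ge3$, the cross-section of a translation invariant minimizing pair is minimizing in $\R^{n-1}$, after multiplying $u$ by a constant, see \cite[Theorem 2.2]{DSV}. These are the ingredients of Federer's dimension reduction, as carried out in \cite[Section 10]{CRS}, and they give $\dim\Sigma\le n-3$.
\end{proof}

\section{The exponent of the minimizing cones}\label{S6}

In this section we compare the exponent of a cone with its volume. We write $S$ for the unit sphere, and $\theta(\C):=|\C\cap S|/|S|$.

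\subsection{A quadratic form on the sphere}

Throughout this subsection $s\le\bar s<1$, and the constants depend only on $n$ and $\bar s$. For $\beta\in[0,2s)$ and $\xi,\eta\in S$, let
$$k_\beta(\xi,\eta):=\int_0^\infty\frac{\rho^{n-1+\beta}\,d\rho}{|\xi-\rho\eta|^{n+2s}}=\int_1^\infty\frac{\rho^{n-1+\beta}+\rho^{2s-1-\beta}}{|\xi-\rho\eta|^{n+2s}}\,d\rho.$$
This kernel is a strictly decreasing function of $|\xi-\eta|$. Let $\lambda_\beta:=\int_S(k_\beta-k_0)\,d\eta$. The second formula gives
\begin{equation}\label{kest}
\partial_\beta k_\beta\ge c\int_2^\infty\frac{\log\rho}{\rho^{1+2s}}\,d\rho\ge\frac c{s^2},\qquad0\le\lambda_s\le\frac Cs.
\end{equation}
We define
\begin{align*}
\Q_\beta(f)&:=\frac12\iint_{S\times S}(f(\xi)-f(\eta))^2k_\beta-\lambda_\beta\int_Sf^2\\
&\phantom{:}=\frac12\iint_{S\times S}(f(\xi)-f(\eta))^2k_0-\iint_{S\times S}f(\xi)f(\eta)(k_\beta-k_0).
\end{align*}
For smooth $f$, polar coordinates give $\Q_\beta(f)=\frac12\int_Sf\,\LL\big(|x|^\beta f(x/|x|)\big)$.

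Two consequences will be used. If $w\ge0$ is continuous, subharmonic and $\beta$-homogeneous, then
\begin{equation}\label{neg}
\Q_\beta(w|_S)\le0,
\end{equation}
as one sees by mollifying with rotations and using Fatou's Lemma. Next, let $f\in C_c^\infty(\C\cap S)$ and $g:=f/M_\C$. The equation of $M_\C$ gives
\begin{equation}\label{picone}
\Q_{\gamma(\C)}(f)=\frac12\iint_{(\C\cap S)^2}(g(\xi)-g(\eta))^2M_\C(\xi)M_\C(\eta)\,k_{\gamma(\C)}\ge0.
\end{equation}

\begin{lemma}\label{FK}
Let $0\le f\in H^s(S)$, $f\not\equiv0$, and $\vartheta:=|\{f>0\}|/|S|$. Then
$$\Q_s(f)\ge-\frac Cs\Big(\vartheta-\frac12\Big)^+\int_Sf^2.$$
If $\Q_s(f)\le0$ and $\vartheta\le1/2$, then $\{f>0\}$ is a hemisphere, up to a null set.
\end{lemma}

\begin{proof}
Let $f^*$ be the symmetric decreasing rearrangement of $f$. Since the kernel is strictly decreasing, $\Q_s(f^*)\le\Q_s(f)$, with equality only if $f$ is a rotation of $f^*$, see \cite{BT,Be}.

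By \eqref{picone}, approximation and Fatou's Lemma, $\Q_s\ge0$ on functions that vanish outside the upper hemisphere, with equality only for the multiples of $(\xi_n^+)^s$. This settles the case $\vartheta\le1/2$.

If $h:=\vartheta-1/2>0$ is small, the cap $\{f^*>0\}$ is the image of the hemisphere under a diffeomorphism that is $Ch$-close to the identity in $C^1$. Since $|\xi-\rho\eta|^2=(1-\rho)^2+\rho|\xi-\eta|^2$, this diffeomorphism changes $k_s$ and the surface measure by factors $1+O(h)$. Hence $\Q_s(f^*)\ge-Ch\lambda_s\int f^2$. If $h$ is not small, we use $\Q_s(f)\ge-\lambda_s\int f^2$. We conclude by \eqref{kest}.
\end{proof}

\begin{corollary}\label{vol}
Let $w\ge0$, $w\not\equiv0$, be continuous, subharmonic and homogeneous of degree $\beta\in[0,s)$. Then
$$0<s-\beta\le Cs\Big(\theta(\{w>0\})-\frac12\Big).$$
\end{corollary}

\begin{proof}
Let $f:=w|_S$. By \eqref{neg} and \eqref{kest},
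$$0\ge\Q_\beta(f)\ge\Q_s(f)+\frac{c(s-\beta)}{s^2}\Big(\int_Sf\Big)^2.$$
By \eqref{sup}, $\sup f\le CsT(w)\le C\int_Sf$. Thus $\int f^2\le C(\int f)^2$, and Lemma~\ref{FK} applies.
\end{proof}

\begin{corollary}\label{onephase}
Let $(u,E)$ be a minimizing cone. Then $u$ does not change sign. If $\gamma(E)<s$, then $u\ge0$. If $u\ge0$ and $u\not\equiv0$, then $\gamma(E)=\kappa$.
\end{corollary}

\begin{proof}
By Corollary~\ref{vol}, $u^+\not\equiv0$ implies $\theta(E)>1/2$, and $u^-\not\equiv0$ implies $\theta(E)<1/2$. Also, $\gamma(E)<s$ implies $\theta(E)>1/2$. This gives the first two claims. If $u\ge0$, then $u$ is $s$-harmonic in $E$ by Lemma~\ref{basic}(c), and the last claim follows from \eqref{BH}.
\end{proof}

\subsection{The volume of the minimizing cones}

\begin{lemma}\label{theta}
If $(u,E)$ is a minimizing cone with $u\ge0$, then $\theta(E)\le\frac12+C(n)\sigma$. If $E_j$ are such cones for parameters $s_j$ and $\sigma_j\to0$, and $E_j$ converges in $L^1_{\rm loc}$ to a halfspace, then $\theta(E_j)\le\frac12+o(\sigma_j)$.
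\end{lemma}

\begin{proof}
We can assume $\sigma\le1/2$. Let $D\subset B_1$ be a Lipschitz set and $A:=D\setminus E$. As $u\ge0$, the pair $(u,E\cup D)$ is admissible, so $L(A,E)\le L(A,E^c\setminus D)$. For $x\in B_1$ and $R\ge2$ we have, uniformly in $\sigma$,
$$\int_{B_R^c}\frac{\chi_E(y)-\chi_{E^c}(y)}{|x-y|^{n+\sigma}}\,dy=|S|\,\frac{2\theta(E)-1}{\sigma R^\sigma}+O(1/R).$$
Therefore
\begin{equation}\label{out}
|A|\,|S|\,\frac{2\theta(E)-1}{\sigma R^\sigma}\le L\big(A,B_R\setminus(E\cup D)\big)-L(A,B_R\cap E)+\frac{C|A|}R.
\end{equation}

Take first $D=B_1$ and $R=2$. Since $E$ is a cone, $L(A,B_2\setminus B_1)=L(B_1,B_2\setminus B_1)|A|/|B_1|\le C|A|$. This proves the first claim.

For the second one, let $E_j\to H:=\{x_n>0\}$, and take $D:=\{|x'|<1/2,\ -\delta<x_n<1/2\}$, with $\delta$ small. Let $\ell:=\limsup_j(2\theta(E_j)-1)/\sigma_j$, and let $L_0$ be the interaction with kernel $|x-y|^{-n}$. We pass to the limit in \eqref{out}, by dominated convergence in the first term on the right and by Fatou's Lemma in the second. With $A:=D\setminus H$, we get
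$$|A|\,|S|\,\ell\le L_0\big(A,B_R\setminus(H\cup D)\big)-L_0(A,B_R\cap H)+\frac{C|A|}R.$$
The set $A$ is symmetric with respect to $\{x_n=-\delta/2\}$. So, as $R\to\infty$, its interactions with $\{y_n<-\delta\}$ and with $H$ cancel. Using $|x-y|^{-n}\le|x'-y'|^{\frac12-n}|x_n-y_n|^{-\frac12}$, we are left with
$$|A|\,|S|\,\ell\le L_0\big(A,\{|y'|>1/2,\ -\delta<y_n<0\}\big)\le C\sqrt\delta\,|A|.$$
Letting $\delta\to0$, we get $\ell\le0$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{Cthm}}

\begin{proof}[Proof of the estimate \eqref{best}]
Let $\beta<\gamma_*$, and let $\Lambda'$ be given by \eqref{amp}. We claim that there is $\delta>0$ with the following property. If $(v,F)\in\M(\Lambda',16/\delta)$ and $\Phi_{v,F}(1/\delta)-\Phi_{v,F}(\delta)\le\delta$, then $T_\varrho(v)\le\varrho^\beta T(v)$ for some $\varrho\in[\delta,1/2]$. Otherwise, a sequence of counterexamples subconverges to a pair with constant $\Phi$, that is, to a minimizing cone. Both of its phases have exponent at least $\gamma_*$, and this contradicts Lemma~\ref{decay}.

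Now center $(u,E)$ at a point $x\in\partial E\cap B_{3/4}$ and let $r_0:=\delta/256$. If $\Phi(r_j/\delta)-\Phi(\delta r_j)\le\delta$, let $r_{j+1}:=\varrho r_j$, with $\varrho$ given by the claim. If not, let $r_{j+1}:=r_j/2$; then $T_{x,r_{j+1}}(u)\le2^nT_{x,r_j}(u)$.

The intervals $[\delta r_j,r_j/\delta]$ have bounded overlap, and $\Phi$ is monotone and bounded. So the second case occurs a bounded number of times. Hence $T_{x,r}(u)\le CT(u)r^\beta$ for $r\le1/16$, and Lemma~\ref{glue} gives \eqref{best}.
\end{proof}

\begin{proof}[Proof of the sharpness]
Let $\beta\in(\gamma_*,1)$. There is a minimizing cone $(u,E)$ with $u\ge0$ and $\gamma(E)<\beta$: take a halfspace if $\gamma_*=s$, and use Corollary~\ref{onephase} otherwise. If $u\not\equiv0$, then $\kappa=\gamma(E)<\beta$, and $u\notin C^\beta(B_{1/2})$. So we can suppose $u\equiv0$, which means that $E$ minimizes $\Per$.

We first show that $E$ is the only minimizer of $\Per(\cdot,B_1)$ with its exterior datum. If there were another one, submodularity would give a minimizer $G\ne E$ with $G\supset E$ or $G\subset E$. Having the same perimeter as $E$, the set $G$ is a minimizer in every ball. The function
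$$V(y):=\int_{B_1}\frac{\chi_G(x)-\chi_E(x)}{|x-y|^{n+\sigma}}\,dx$$
is smooth and never zero outside $\overline{B_1}$. Let $\Psi_t$ be the flow of a field $X\in C_c^\infty(B_R\setminus\overline{B_1})$. Then
$$\Per(\Psi_tG,B_R)-\Per(\Psi_tE,B_R)=-2\int(\chi_{\Psi_tE}-\chi_E)\,V.$$
Both perimeters are differentiable in $t$, by a change of variables, and are minimal at $t=0$. Thus $\int_E{\rm div}(VX)=0$ for all such $X$. This makes $\chi_E$ constant outside $B_1$, which is absurd.

Now fix $0\le\varphi\in C_c^\infty(E\setminus\overline{B_2})$, with $\varphi\not\equiv0$. Let $(u_\eps,E_\eps)$ be minimizing in $B_1$ with exterior datum $(\eps\varphi,E)$. Such a pair exists and $u_\eps\ge0$, by \cite[Lemmata 3.1 and 3.3]{DSV}. Comparing it with $(\eps\varphi,E)$, we see that its Dirichlet energy is $O(\eps^2)$ and that $\Per(E_\eps,B_1)\to\Per(E,B_1)$. So $T(u_\eps)$ is comparable to $\eps$, and $E_\eps\to E$ by uniqueness.

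By Theorem~\ref{A}, $\partial E_\eps\to\partial E$ locally in $B_1$. Along a subsequence, $u_\eps/\eps$ converges to some $v\ge0$, in $L^2$ and locally uniformly in $B_1$. The limit is $s$-harmonic in $E\cap B_1$, vanishes in $B_1\setminus E$, and equals $\varphi$ outside $B_1$. Hence $v(0)=0$ and $v\ge cM_E$ near $0$, by \eqref{BH}. Thus $v\notin C^\beta(B_{1/2})$, and $\|u_\eps\|_{C^\beta(B_{1/2})}/T(u_\eps)\to\infty$.

Comparing this construction with \eqref{lin} for $\Lambda=1$, we also see that $\gamma(E)\ge\alpha$ for all cones with $u\equiv0$. For the other cones, $\gamma(E)\ge\kappa>0$ by Corollary~\ref{onephase}. Hence $\gamma_*>0$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{D}}

The opening claims follow from Corollary~\ref{onephase}. Item (i) holds because planar minimizing cones are halfplanes, as shown in Section~\ref{S5}.

\begin{proof}[Proof of (ii)]
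Let $(u,E)$ be a minimizing cone with $\gamma(E)<s$. Then $u\ge0$, by Corollary~\ref{onephase}. Corollary~\ref{vol}, applied to $M_E$, and Lemma~\ref{theta} give
\begin{equation}\label{chain}
s-\gamma(E)\le Cs\Big(\theta(E)-\frac12\Big)\le C'\,s\,\sigma.
\end{equation}
This is the first inequality.

If the second one fails, there are $\sigma_j\to0$, $s_j\le\bar s$ and cones $E_j$ with $s_j-\gamma(E_j)>\sigma_j/4$. By \eqref{chain}, $s_j\ge1/(4C')$ and $\theta(E_j)\to1/2$. So we can assume that $s_j\to s\in(0,\bar s]$.

Let $f_j$ be the restriction of $M_{E_j}$ to $S$, normalized in $L^2$. By \eqref{neg} and \eqref{kest}, $\Q_{s_j}(f_j)\le0$, where the form is the one of order $s_j$. Hence, up to a subsequence, $f_j\to f$ in $L^2$ and a.e. By Fatou's Lemma, $\Q_s(f)\le0$ and $|\{f>0\}|\le|S|/2$. By Lemma~\ref{FK}, $\{f>0\}$ is a hemisphere.

Almost every point of this hemisphere lies in $E_j$ for large $j$, and $\theta(E_j)\to1/2$. So $E_j$ converges to a halfspace. Lemma~\ref{theta} and \eqref{chain} now give $s_j-\gamma(E_j)=o(\sigma_j)$, a contradiction.
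\end{proof}

\begin{proof}[Proof of (iii)]
For $(Y,Z)\in\R^3\times\R^4$, let $q_A:=A|Z|^2-(1-A)|Y|^2$. By \cite[Theorem 1.1]{P}, for every small $\sigma$ there is $A_\sigma\in(0,1)$ such that the cone $\{q_{A_\sigma}>0\}$, first considered in \cite{DDW}, minimizes $\Per$ in every ball of $\R^7$.

We check that its volume fraction is not $1/2$ when $\sigma$ is small. The volume fraction of $\{q_A>0\}$ is $\frac52A^{3/2}-\frac32A^{5/2}$. It equals $1/2$ for exactly one value $A=B$, and $B\ne2/5$. Let $q:=q_B$, let $\xi\ne0$ be a zero of $q$, and let $e$ be the unit normal to $\{q=0\}$ at $\xi$. As in \cite{P}, we integrate along lines, using $q(\xi+t\eta)=t\nabla q(\xi)\cdot\eta+t^2q(\eta)$. This shows that the fractional mean curvature of $\{q>0\}$ at $\xi$ is a nonzero multiple of
$$g(\sigma):=\int_{S}{\rm sign}\,q(\eta)\,\frac{|q(\eta)|^\sigma}{|e\cdot\eta|^\sigma}\,d\eta.$$
The function $g$ is analytic in $(-1,1)$. As $\sigma\to1$, $(1-\sigma)g(\sigma)$ tends to a positive multiple of the trace of $q$ on $e^\perp$, which is $5B-2\ne0$. So the zeros of $g$ are isolated, and $g(\sigma)\ne0$ for all small $\sigma>0$. Minimizers have zero fractional mean curvature at smooth points \cite{CRS}, hence $A_\sigma\ne B$.

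Fix such a $\sigma$. We take the larger phase and multiply it by $\R^{n-7}$, which preserves minimality \cite[Section 10]{CRS}. We obtain a cone $E\subset\R^n$ with $\theta(E)>1/2$ such that $(0,E)$ is a minimizing cone for every $s$.

Choose $0\le f\in C_c^\infty(E\cap S)$, close to $\chi_E$ in $L^2(S)$, and then $b\in(0,1)$ close to $1$, so that
$$\frac{|S|}2\int_Sf^2<\frac1{2-b}\Big(\int_Sf\Big)^2.$$
As $s\to0$, we have $k_0=\frac1{2s}+O(|\xi-\eta|^{1-n-2s})$. Also, $k_{bs}-k_0$ equals $\frac1{(2-b)s}-\frac1{2s}$ up to a kernel bounded in $L^1(S)$. Therefore
$$\Q_{bs}(f)=\frac1s\left[\frac{|S|}2\int_Sf^2-\frac1{2-b}\Big(\int_Sf\Big)^2\right]+O(1),$$
which is negative for small $s$. Since $\Q_\beta(f)$ decreases in $\beta$, \eqref{picone} gives $\gamma_*\le\gamma(E)<bs<s$.
\end{proof}

We close with what remains open. For $n\ge3$ and $\sigma<2s$, we have excluded minimizing cones with $u\not\equiv0$ only when $\sigma$ is small, and we do not know whether $\gamma_*=s$ in this range. Also, item (iii) of Theorem~\ref{D} disproves the linear $C^s$ estimate, but it does not produce a single minimizer outside $C^s_{\rm loc}$: the sets $E_\eps$ constructed above may well be smooth for every $\eps>0$.

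\end{document}
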